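\documentclass[pra,aps,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\def\ii{{\rm i}}
\def\rb{{\bf r}}
\def\qb{{\bf q}}
\def\Qb{{\bf Q}}
\def\Gb{{\bf G}}
\def\ket#1{|{#1}\rangle}
\def\ip#1#2{\langle{#1},{#2}\rangle}

\begin{document}
\title{Exponentially small photon-photon gate errors in two-dimensional Rydberg atom arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sub-wavelength atomic mirror that is switched by a stored Rydberg excitation acts as a photon-photon gate. Its best known error falls with the blockade radius as $R_b^{-4}$, up to logarithms. We show that this power law is removed by two fixed spatial patterns, one for the light shift of the excited state and one for the amplitude of the control field. For photons of wavenumber $k_0$ and optics of any fixed numerical aperture $s$, a single atomic layer then reaches an error $e^{-sk_0R_b/2}$ with Gaussian beams and $e^{-sk_0R_b}$ with Kaiser-Bessel beams, up to polynomial factors. We also prove an exponential lower bound for arrays of diameter $R_b$. At half-wavelength spacing, its exponent matches the second rate as $s\to0$. If the step-like blockade is replaced by a van der Waals potential, the error falls at least as fast as $R_b^{-12}$, up to logarithms. All results are analytical, and apply to pinned atoms and long pulses.
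\end{abstract}
\maketitle

\textit{Introduction.--}
A deterministic gate between photons needs a medium that is nonlinear at the single-photon level and does not scatter light out of the beam. Rydberg blockade supplies the nonlinearity, and spatial order suppresses the scattering: a two-dimensional (2D) sub-wavelength array is an efficient mirror~\cite{Bettles,Shahmoon,Rui} and quantum memory~\cite{Manzoni}. Moreno-Cardoner, Goncalves and Chang~\cite{MGC} combined the two. In their protocol, a gate photon is stored as a Rydberg excitation, which makes the mirror transparent to a later signal photon. From numerics and an approximate model they obtained the error
\begin{equation}
\epsilon\propto\frac{[1+\ln(R_b/d)]^2}{(R_b/d)^4},
\label{eq:old}
\end{equation}
where $d$ is the lattice constant. This improved on the $R_b^{-3/2}$ scaling of disordered ensembles~\cite{Thompson}.

The switching of an array by one Rydberg atom has since been observed~\cite{Srakaew}. Numerical studies of fully blockaded arrays have found strong anti-bunching~\cite{Zhang22} and two-photon infidelities below $10^{-3}$~\cite{Zhang24}. Multilayer interfaces have also been designed, with errors that are power laws in the atom number~\cite{Mann,BenMaimon}. Exponentially small storage errors were predicted earlier with a spatially varying control field, for atoms coupled to a nanofiber~\cite{Asenjo}. For a gate in a free-space array, we know of no published scaling with $R_b$ that is better than $R_b^{-4}$.

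Here we keep the store-scatter-retrieve sequence and the single layer of Ref.~\cite{MGC}, and make the error exponentially small in $R_b$. We first show that spatially uniform driving cannot do this. We then give light shifts and control amplitudes for which a finite array reflects and stores one mode perfectly, and prove that this mode can be exponentially close to a collimated beam. Finally, we bound the best possible exponent and treat the van der Waals tail of the interaction. Position-dependent Stark shifts were previously proposed for shaping wavefronts~\cite{Ballantine} and for replacing the curvature of array cavities~\cite{Castells}. We use them to cancel the dispersion of the array. \\

\textit{System and Formalism.--}
The atoms are pinned at the sites $|\rb_j|<R_a$ of a square lattice in the plane $z=0$. Each has a ground state $\ket g$, an excited state $\ket e$ and a Rydberg state $\ket r$, whose decay we neglect as in Ref.~\cite{MGC}. The lower transition has wavenumber $k_0=2\pi/\lambda_0$ and linewidth $\Gamma_0$. Its dipole is either along $x$ or circular in the plane, which we encode in the matrix $P={\rm diag}(1,0)$ or ${\rm diag}(\frac12,\frac12)$. In derivations we use units with $\hbar=k_0=3\Gamma_0/4\pi=1$.

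For each in-plane wavevector $\qb$ with $q<1$, only one combination of plane waves couples to the atoms. It is symmetric under $z\to-z$ and polarized along the transverse part of the dipole. A beam in this channel is a function $f(\qb)$ with flux $\|f\|^2=\int_{q<1}|f|^2d^2q$. Dipole amplitudes $c_j$ radiate the beam
\begin{equation}
(W^\dagger c)(\qb)=\sqrt{\mu}\sum_jc_je^{-\ii\qb\cdot\rb_j},\quad
\mu=\frac{1-\qb\cdot P\qb}{\sqrt{1-q^2}},
\label{eq:W}
\end{equation}
and the adjoint gives the field $(Wf)_j$ of a beam at atom $j$. The collective decay matrix is $\Gamma=WW^\dagger$. It is positive definite, because finitely many distinct plane waves are linearly independent on the unit disk. The coherent dipole-dipole matrix $J$ has zero diagonal, and for $j\ne l$
\begin{equation}
J_{jl}-\frac{\ii}{2}\Gamma_{jl}=-3\pi\Gamma_0(1+\nabla\cdot P\nabla)\frac{e^{\ii r}}{4\pi r}\Big|_{\rb=\rb_j-\rb_l}.
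\label{eq:J}
\end{equation}
Both matrices are real and symmetric.

With one excitation, the Born-Markov dynamics~\cite{MGC,Asenjo} of the amplitudes $c_j$ in $\ket e$ and $b_j$ in $\ket r$ is
\begin{subequations}\label{eq:dyn}
\begin{align}
\dot c&=-\left[\ii(J+D)+\Gamma/2\right]c+WE_{\rm in}+\Omega b,\label{eq:dync}\\
\dot b&=-\Omega^* c,\qquad E_{\rm out}=E_{\rm in}-W^\dagger c.
\end{align}
\end{subequations}
The diagonal matrices $D$ and $\Omega$ contain the light shifts of $\ket e$, measured from the photon carrier, and the control Rabi frequencies.

Photons enter and leave through optics of fixed numerical aperture $s$, so that $f(\qb)=0$ for $q>s$. Some such restriction is needed, since even one atom couples perfectly to a full dipole wave. The beams of Ref.~\cite{MGC} fit within any fixed aperture at large $R_b$, up to negligible tails. We assume $d\le\lambda_0/2$ and $0<s<1/\sqrt2$, as a larger aperture can be stopped down. The letter $C$ denotes positive constants that depend only on $s$ and $d/\lambda_0$. All bounds are for sufficiently large $k_0R_b$. \\

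\textit{Linear regime: perfect reflection and storage.--}
In a uniform infinite array, each wavevector has its own resonance $\Delta_\qb$ and linewidth $\Gamma_\qb=(2\pi/d)^2\mu$. Different components of a stored spin wave are therefore emitted in different temporal modes, and pulse shaping cannot repair this. Specifically, take dipoles along $x$, as in Ref.~\cite{MGC}, and a spin wave with at least half of its population within a radius $R_b$. For any site-independent $D(t)$ and $\Omega(t)$, its retrieval efficiency $\eta$ into any mode $f(\qb)h(t)$ satisfies (Appendix~\ref{app:uniform})
\begin{equation}
1-\eta\ge C^{-1}(k_0R_b)^{-4}.
\label{eq:uniform}
\end{equation}

We therefore choose the dipole pattern first and adapt the array to it. Let $v$ be a real vector with
\begin{equation}
v_j>0,\qquad(\Gamma v)_j>0\quad\text{for all }j,
\label{eq:pos}
\end{equation}
normalized so that its beam $\phi=W^\dagger v$ has unit flux. Define
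\begin{equation}
D_j=-\frac{(Jv)_j}{v_j},\qquad\gamma_j=\frac{(\Gamma v)_j}{v_j}.
\label{eq:design}
\end{equation}
Then $(J+D)v=0$. For $\Omega=0$ and $E_{\rm in}=\phi$, the steady state of Eq.~\eqref{eq:dyn} is $c=2v$, and
\begin{equation}
E_{\rm out}=-\phi.
\label{eq:pi}
\end{equation}
The antisymmetric channel is unaffected, so the same beam sent from one side is reflected completely. In antenna language, $v$ is a resonant characteristic mode~\cite{Harrington}. The idea of reading a potential off a chosen wave function goes back to Ref.~\cite{vNW}.

The mode $\phi$ can also be stored perfectly. For a real, normalized pulse $h(t)$ on $[0,\tau]$, let $n_+^2=\int_0^th^2$ and $n_-^2=1-n_+^2$. We apply the control
\begin{equation}
\Omega_j(t)=\sqrt{\gamma_j}\,\frac{h(t)}{2n_\pm(t)},
\label{eq:control}
\end{equation}
with $n_+$ for storage and $n_-$ for retrieval. This is the impedance-matching pulse of a cavity memory~\cite{Gorshkov}, multiplied by a fixed spatial profile. For long pulses it maps the photon $\phi h$ onto the spin wave $b_j=-\sqrt{\gamma_j}\,v_j$ and back, with unit efficiency (Appendix~\ref{app:pulse}).

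The difficult requirement is Eq.~\eqref{eq:pos}. It says that every atom feeds energy into the field during retrieval, including atoms at the rim, where diffraction from the edge is as strong as the beam. We meet it with the following result, proved in Appendix~\ref{app:balance}. Suppose that a beam $f$ has a positive field at every atom, and let $\psi$ be any positive trial pattern. Then there is a vector $v$ obeying Eq.~\eqref{eq:pos} with, before normalization,
\begin{equation}
\|W^\dagger v-f\|\le\|W^\dagger\psi-f\|.
\label{eq:balance}
\end{equation}
It thus suffices to find a positive trial pattern that radiates nearly the desired beam. \\

\textit{Rydberg dressing.--}
We use the effective interaction of the gate in Ref.~\cite{MGC}, which holds in the limit of a far-detuned dressing field. The uniform part of the Stark shift is absorbed into the signal frequency. A stored Rydberg excitation is static, and shifts the level $\ket e$ of an atom at distance $r$ by
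\begin{equation}
V(r)=\frac{V_0}{1+(r/r_c)^6}.
\label{eq:V}
\end{equation}
The blockade radius is defined by $|V(R_b)|=\Gamma_{\qb=0}$. Equation~\eqref{eq:old} was obtained in the step model, where $V$ is infinite for $r\le R_b$ and zero beyond. We treat that model first. \\

\textit{Gate protocol.--}
We take $R_a=R_b/2$, so that all pairs of atoms are blockaded. The gate and signal pulses each contain zero or one photon in the symmetric beam $f$. The gate pulse is stored, the signal pulse is scattered with the dressing on, and the gate pulse is retrieved. The target operation is $U={\rm diag}(1,-1,1,1)$ on the gate and signal photon numbers $00,01,10,11$. This is a controlled-Z gate up to a phase on the signal. We define $\epsilon$ as the largest infidelity with respect to $U$ over all input states, counting loss as an error, in the limit $\tau\to\infty$.

For photons in the mode $\phi$, this gate is exact. Without a gate photon, the signal changes sign by Eq.~\eqref{eq:pi}. With one, no atom can reach $\ket e$, wherever the Rydberg excitation is, so neither the signal nor the spin wave changes. The only error comes from the mismatch $\zeta=\|\phi-f/\|f\|\,\|$, and Appendix~\ref{app:pulse} gives
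\begin{equation}
\epsilon\le16\zeta^2.
\label{eq:zeta}
\end{equation}
The switch error of Ref.~\cite{MGC} is $\max(1-\eta T,1-R)$, with $T$ and $R$ the conditional transmittance and reflectance. It is at most $2\zeta^2$, so it also obeys the next two bounds.

Consider first the Gaussian beam with profile $e^{-r^2/w^2}$ on the atomic plane, with its components outside the aperture removed. For $w^2=(k_0R_b+2)/sk_0^2$, we prove in Appendix~\ref{app:gauss} that
\begin{equation}
\epsilon\le C\,k_0R_b\,e^{-sk_0R_b/2}.
\label{eq:gauss}
\end{equation}
The waist grows only as $\sqrt{R_b}$, so the beam has exponentially small tails both at the rim of the array and at the edge of the aperture. In a uniform array, so tight a focus would be penalized by the dispersion error $\sim(\lambda_0/w)^4$~\cite{Manzoni}.

The exponent doubles for a beam with nearly the same waist but steeper tails, of Kaiser-Bessel type~\cite{Kaiser}. In Appendix~\ref{app:kaiser} we obtain
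\begin{equation}
\epsilon\le C\,(k_0R_b)^5\,e^{-sk_0R_b}.
\label{eq:kaiser}
\end{equation}
Equations~\eqref{eq:gauss} and \eqref{eq:kaiser} are our main result.

The Gaussian design needs only moderate light shifts. One has $|D_j|\le C\Gamma_0$, except in a rim of width $C\lambda_0\ln(k_0R_b)$, where $|D_j|\le C\Gamma_0(k_0R_b)^4$. A finite pulse duration adds at most $C/\Gamma_0\tau$ to the bound on the error (Appendix~\ref{app:shifts}). We have not proved such bounds for the Kaiser-Bessel design. \\

\textit{Optimality of the exponent.--}
A finite array always radiates some light outside the aperture. Consider any array of diameter at most $R_b$ on the same lattice, and any protocol that stores and retrieves the gate photon. For arbitrary beams, and arbitrary site- and time-dependent controls, we show in Appendix~\ref{app:aperture} that
\begin{subequations}\label{eq:lower}
\begin{align}
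\epsilon&\ge C^{-1}(k_0R_b)^{-2}e^{-\kappa R_b},\\
\kappa&=\frac2d\,{\rm artanh}\,\frac{\sin(sk_0d/2)}{\sin(\sqrt{1-s^2}\,k_0d/2)}.
\end{align}
\end{subequations}
The same bound holds for the switch error. At the spacing $d=\lambda_0/2$ used in Ref.~\cite{MGC},
\begin{equation}
\kappa=sk_0\left[1+\pi^2s^2/24+O(s^4)\right].
\end{equation}
The exponent in Eq.~\eqref{eq:kaiser} is therefore optimal for such arrays as $s\to0$. It stays close to optimal at practical apertures, since $\kappa/sk_0\approx1.03$ at $s=1/4$ and $1.16$ at $s=1/2$. \\

\textit{Beyond the step potential.--}
With the potential~\eqref{eq:V}, the blockaded atoms respond weakly to the signal, with an amplitude that grows as $(r/R_b)^6$. Because the mismatch is exponentially small in $R_a$, we can now use an array much smaller than the blockade radius. For the Gaussian design with $k_0R_a\simeq(12/s)\Lambda$, where $\Lambda=\ln(k_0R_b)$, Appendix~\ref{app:vdw} gives
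\begin{equation}
\epsilon\le C\left[\frac{\Lambda^{14}}{(k_0R_b)^{12}}+\frac{\Lambda^2\Gamma_0^2}{V_0^2}\right],
\label{eq:vdw}
\end{equation}
provided that $|V_0|\ge C\Gamma_0\Lambda^4$. Up to the logarithm, the second term is the finite-depth error already identified in Ref.~\cite{MGC}. It vanishes in the limit $|V_0|\to\infty$ in which Eq.~\eqref{eq:old} applies. The power of $R_b$ then improves from $4$ to $12$, using only $O(\Lambda^2)$ atoms. \\

\textit{Conclusions and outlook.--}
With a fixed pattern of light shifts and a shaped control beam, one atomic layer performs a photon-photon gate whose error is exponentially small in the blockade radius. At half-wavelength spacing, the exponent is nearly optimal for a fully blockaded array. Our bounds are asymptotic, and we have not evaluated their constants or located the crossover with Eq.~\eqref{eq:old}. For a given array, the design and its error follow from a single convex minimization. Atomic motion, vacancies, Rydberg decay and errors in the applied patterns or the beam polarization lie outside the model, and will set a floor in practice. It remains open whether patterned arrays much larger than the blockade radius, to which Eq.~\eqref{eq:lower} does not apply, can do better.

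\appendix

\section{Finite pulses and gate error}\label{app:pulse}
Here we verify the three steps of the protocol and derive Eq.~\eqref{eq:zeta}. We use consecutive time windows, each with $h=\sqrt{2/\tau}\sin(\pi t/\tau)$. The control~\eqref{eq:control} then has an inverse-square-root singularity at one end of the window. This is integrable, so it can be clipped at arbitrarily small cost. Consider the trial solutions
\begin{equation}
\begin{array}{l|cccc}
&E_{\rm in}&c&b_j&E_{\rm out}\\\hline
\text{storage}&\phi h&hv&-\sqrt{\gamma_j}v_jn_+&0\\
\text{scattering}&\phi h&2hv&0&-\phi h\\
\text{retrieval}&0&-hv&-\sqrt{\gamma_j}v_jn_-&\phi h
\end{array}
\end{equation}
Since $W\phi=\Gamma v$ and $(J+D)v=0$, the right side of Eq.~\eqref{eq:dync} vanishes in each case. The other two equations hold identically, and $\sum_j\gamma_jv_j^2=1$. The only residual is $\rho=\dot c$, with $\|\rho\|\le2|\dot h|\|v\|$.

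Let $(\delta c,\delta b)$ be the exact solution minus the trial one, and let
\begin{equation}
\xi^2=\|\delta c\|^2+\|\delta b\|^2+\int_0^t\|W^\dagger\delta c\|^2dt'
\end{equation}
be the squared error in the state of atoms and light. Equation~\eqref{eq:dyn} gives $d\xi^2/dt=-2{\rm Re}\ip{\delta c}{\rho}\le2\xi\|\rho\|$. Hence
\begin{equation}
\xi\le\int_0^\tau\|\rho\|\,dt\le4\|v\|\sqrt{2/\tau},
\label{eq:pulse}
\end{equation}
which vanishes for long pulses, regardless of any subradiant states.

The maps that encode the two qubits in $\phi$ and in $f/\|f\|$ differ by at most $2\zeta$ in norm, as there are at most two photons. The full evolution is unitary and implements $U$ on the first encoding. Changing the encoding at both input and output gives a state error of at most $4\zeta$, which proves Eq.~\eqref{eq:zeta}.

For the switch, normalize $f$ and set $o=|\ip\phi f|^2\ge1-\zeta^2$. Then $\eta\ge o$ and $T=1$. The scattering matrix $S$ of the symmetric channel is unitary with $S\phi=-\phi$, so ${\rm Re}\ip f{Sf}\le1-2o$. The reflection amplitude is $\ip f{(S-1)f}/2$, and thus $R\ge o^2\ge1-2\zeta^2$.

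\section{Positive dipole patterns}\label{app:balance}
Let $F_j=(Wf)_j>0$, $\psi_j>0$ and $m=\|W^\dagger\psi-f\|$. Because $\Gamma$ is positive definite, the function
\begin{equation}
\tfrac12\,v\cdot\Gamma v-\sum_j\psi_jF_j\ln v_j
\end{equation}
is strictly convex on the positive orthant, and diverges at its boundary and at infinity. Its minimizer satisfies
\begin{equation}
v_j(\Gamma v)_j=\psi_jF_j,
\label{eq:MO}
\end{equation}
and hence Eq.~\eqref{eq:pos}. This step is the matrix-scaling theorem of Marshall and Olkin~\cite{MO}.

To control the radiated beam, let $X=W^\dagger(v-\psi)$ and $Y=f-W^\dagger v$. By Eq.~\eqref{eq:MO},
\begin{equation}
\ip XY=(v-\psi)\cdot(F-\Gamma v)=\sum_j\frac{F_j}{v_j}(v_j-\psi_j)^2\ge0.
\end{equation}
Since $\|X+Y\|=m$, it follows that $\|Y\|\le m$, which is Eq.~\eqref{eq:balance}. Normalizing both beams gives
\begin{equation}
\zeta\le2m/\|f\|.
\label{eq:zm}
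\end{equation}

We will also need pointwise bounds on the unnormalized $v$. From $(\Gamma v)_j=F_j-(WY)_j\le F_j+\sqrt{\Gamma_0}\,m$ and $\ip XY\le m^2/4$, we get
\begin{equation}
v_j\ge\frac{\psi_jF_j}{F_j+\sqrt{\Gamma_0}\,m},\qquad(v_j-\psi_j)^2\le\frac{m^2v_j}{4F_j}.
\label{eq:point}
\end{equation}
The second inequality implies $v_j\le2\psi_j+m^2/4F_j$.

\section{Construction of the beams}
We now construct $f$ and $\psi$ and bound $m$. In both cases $\psi_j=d^2\psi(\rb_j)$ for a smooth, rapidly decaying function with Fourier transform $\hat\psi(\Qb)=\int\psi\,e^{-\ii\Qb\cdot\rb}d^2r$. Poisson summation over the infinite lattice gives
\begin{equation}
\sum_j\psi_je^{-\ii\qb\cdot\rb_j}=\sum_\Gb\hat\psi(\qb+\Gb).
\label{eq:poisson}
\end{equation}
For $q<1$ and a reciprocal lattice vector $\Gb\ne0$, we have $|\qb+\Gb|>1>s$.

\subsection{Gaussian beam}\label{app:gauss}
Let $a=w^2/4$, $R_a=2as-1$, and
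\begin{equation}
f=\mu^{-1/2}e^{-aq^2}\Theta(s-q),\qquad\|f\|^2\ge1/Ca.
\end{equation}
Write $g_j=e^{-r_j^2/4a}/a$. Removing the components with $q>s$ changes the field by $|F_j-\pi g_j|\le\pi e^{-as^2}/a$. On the array, $r_j^2/4a\le as^2-s/2$, so
\begin{equation}
g_j/C\le F_j\le Cg_j.
\label{eq:Fg}
\end{equation}

We need a positive $\psi$ with $\hat\psi\approx e^{-aq^2}/\mu$ inside the aperture, and build it from narrower Gaussians. Let $A=(a-t_1)I-t_2P$ and $t=t_1+t_2$, and define
\begin{equation}
\hat\psi(\Qb)=(1-Q^2)\iint\frac{dt_1dt_2}{\sqrt{\pi t_1}}\,e^{-t-\Qb\cdot A\Qb},
\label{eq:mix}
\end{equation}
integrated over $t_1,t_2\ge0$ with $t\le a-1$. The eigenvalues of $A$ lie in $[a-t,a]\subset[1,a]$. For functions of $t$ alone, the measure reduces to $2\sqrt{t/\pi}\,dt$.

In real space, $(1-Q^2)e^{-\Qb\cdot A\Qb}$ becomes
\begin{equation}
\left(1-\frac{{\rm tr}A^{-1}}2+\frac{|A^{-1}\rb|^2}4\right)\frac{e^{-y}}{4\pi\sqrt{\det A}},
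\end{equation}
with $y=\rb\cdot A^{-1}\rb/4\ge r^2/4a$. This is non-negative, because ${\rm tr}A^{-1}\le2$. For an upper bound, we use $|A^{-1}\rb|^2/4\le y/(a-t)$, $\sqrt{\det A}\ge a-t$, and the fact that $(1+y)e^{-y}$ decreases. Integrating over $t$ gives
\begin{equation}
0\le\psi(\rb)\le\frac Ca\left(1+\frac{r^2}{a^2}\right)e^{-r^2/4a}.
\label{eq:psiup}
\end{equation}
Keeping only $t\le1$ gives a lower bound for $r\le2as$. On the array, therefore,
\begin{equation}
g_j/C\le\psi_j\le Cg_j.
\label{eq:psig}
\end{equation}
Outside it, a shell of unit width at $r=R_a+\ell$ has at most $C(a+\ell)$ sites, and there $e^{-r^2/4a}\le Ce^{-as^2-s\ell/2}$. Equation~\eqref{eq:psiup} then gives
\begin{equation}
\sum_{r_j\ge R_a}\psi_j\le Ce^{-as^2}.
\label{eq:tail}
\end{equation}

We turn to momentum space. For $q<s$, extending Eq.~\eqref{eq:mix} to all $t_1,t_2\ge0$ gives exactly $e^{-aq^2}/\mu$. Since $\qb\cdot P\qb\le q^2$,
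\begin{align}
\left|\hat\psi-\frac{e^{-aq^2}}{\mu}\right|&\le e^{-aq^2}\int_{a-1}^\infty2\sqrt{t/\pi}\,e^{-t(1-q^2)}dt\notag\\
&\le C\sqrt a\,e^{-a}\le Ce^{-as^2}.
\label{eq:in}
\end{align}
For $Q\ge s$, we have $\Qb\cdot A\Qb\ge(a-t)s^2+Q^2-s^2$. The remaining integral of $\sqrt t\,e^{-t(1-s^2)}$ converges, so
\begin{equation}
|\hat\psi(\Qb)|\le C(1+Q^2)e^{-Q^2}e^{-as^2}.
\label{eq:out}
\end{equation}

By Eqs.~\eqref{eq:poisson} and \eqref{eq:tail}--\eqref{eq:out}, the pattern restricted to the array obeys $|W^\dagger\psi-f|\le C\sqrt\mu\,e^{-as^2}$ for all $q<1$. As $\int\mu\,d^2q=\Gamma_0$, we conclude from Eq.~\eqref{eq:zm} that
\begin{equation}
m\le Ce^{-as^2},\qquad\zeta^2\le Ca\,e^{-2as^2}.
\label{eq:mG}
\end{equation}
Setting $R_a=R_b/2$, or $a=(R_b+2)/4s$, proves Eq.~\eqref{eq:gauss}.

\subsection{Kaiser-Bessel beam}\label{app:kaiser}
Let $L=R_a-1$, $u=\sqrt{s^2-q^2}$ and $H(y)=\sinh(s\sqrt y)/\sqrt y$. We use the Fourier pair
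\begin{equation}
K(\rb)=\frac{\cosh(s\sqrt{L^2-r^2})}{2\pi\sqrt{L^2-r^2}},\qquad\hat K=\frac{\sinh Lu}{u},
\end{equation}
where $K=0$ for $r>L$, and its dual
\begin{equation}
\int_{q<s}\frac{\cosh\ell u}{u}\,e^{\ii\qb\cdot\rb}d^2q=2\pi H(\ell^2-r^2).
\label{eq:dual}
\end{equation}
Both follow by lifting the disk of integration to a sphere. The average of $e^{{\bf p}\cdot{\bf n}}$ over unit vectors ${\bf n}$ is $\sinh\sqrt{{\bf p}\cdot{\bf p}}/\sqrt{{\bf p}\cdot{\bf p}}$ for any complex ${\bf p}$.

Fix a smooth radial function $B$ of unit integral, positive for $r<1$ and zero elsewhere. The convolution $\psi=B*K$ is positive on the array and zero outside it. Let
\begin{equation}
f_0=\sqrt\mu\,\hat B\hat K\,\Theta(s-q).
\end{equation}
For $Q\ge s$ we have $|\hat K|\le L$, and $\hat B$ decays rapidly. Equation~\eqref{eq:poisson} thus gives $\|W^\dagger\psi-f_0\|\le CL$. Also, $\hat B\ge\cos1$ for $q<1$, and $Lu\ge sL-1/s$ for $q^2<1/L$. Hence $f_0\ge0$ and $\|f_0\|^2\ge e^{2sL}/CL$.

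It remains to make the field positive. The field of $f_0$ is $B*\mathcal E$, where $\mathcal E(\rb)=\int_{q<s}\mu\hat Ke^{\ii\qb\cdot\rb}d^2q$. Put $\beta=\sqrt{1-s^2}$, so that $1-q^2=u^2+\beta^2$. The Bessel function $J_0$ satisfies $\int_0^\infty J_0(\beta t)e^{-ut}dt=(u^2+\beta^2)^{-1/2}$. Its partial integrals $\int_0^xJ_0$ are bounded and non-negative, because its successive arches have decreasing areas~\cite{Cooke}. We have
\begin{multline}
2\int_0^LJ_0(\beta t)\cosh[(L-t)u]\,dt=\frac{e^{Lu}}{\sqrt{1-q^2}}\\
+\int_0^\infty{\rm sgn}(L-t)\,J_0(\beta t)\,e^{-|L-t|u}dt.
\end{multline}
The last integral is bounded uniformly in $u$ and $L$, by the second mean value theorem on each side of $t=L$. We multiply by $(1-\qb\cdot P\qb)e^{\ii\qb\cdot\rb}/2u$ and integrate over $q<s$, where $1/u$ is integrable. With Eq.~\eqref{eq:dual}, this gives
\begin{equation}
\mathcal E(\rb)=2\pi\int_0^LJ_0(\beta t)\Psi(\rb,L-t)\,dt+O(1),
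\label{eq:Er}
\end{equation}
where $\Psi(\rb,\ell)=H-2H'+4(\rb\cdot P\rb)H''$ is evaluated at $y=\ell^2-r^2$.

The Taylor coefficients of $H$ are $H_n=s^{2n+1}/(2n+1)!$, and those of $H-2H'$ are $H_n[1-s^2/(2n+3)]>0$. Therefore $\Psi$ is positive and increasing in $\ell$ for $\ell\ge r$. By the second mean value theorem, the range $t\le L-r$ makes a non-negative contribution to Eq.~\eqref{eq:Er}.

For $y<0$, the explicit form of $H$ gives $|H^{(n)}|\le C(1+|y|)^{-(n+1)/2}$ for $n\le2$. Thus $|\Psi|\le C+Cr^2[1+r(r-\ell)]^{-3/2}$ for $0\le\ell<r$, and this range contributes at most $Cr$ in magnitude. We conclude that $\mathcal E\ge-CL$ for $r\le L+2$, and so $(Wf_0)_j\ge-CL$.

Finally, let $f=f_0+f_1$, with $f_1=C_1L^3\mu^{-1/2}\Theta(1/R_a-q)$. On the array, the field of $f_1$ is at least $C_1L^3\pi\cos(1)/R_a^2$. A large enough constant $C_1$ therefore makes $Wf$ positive. Since $\|f_1\|\le CL^2$ and $\|f\|\ge\|f_0\|$,
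\begin{equation}
m\le CL^2,\qquad\zeta^2\le CL^5e^{-2sL}.
\end{equation}
Setting $L=R_b/2-1$ proves Eq.~\eqref{eq:kaiser}.

\section{Resources and finite interactions}
Throughout this appendix we use the Gaussian design, with $a$ as a free parameter.

\subsection{Light shifts and pulse duration}\label{app:shifts}
Let $\theta_j=e^{-as^2}/g_j$, so that $\theta_j\le a$ on the array. Inserting Eqs.~\eqref{eq:Fg}, \eqref{eq:psig} and \eqref{eq:mG} into Eq.~\eqref{eq:point} gives $v_j/F_j\le Ca^2$, and
\begin{equation}
v_j\ge\frac{g_j}{C(1+\theta_j)},\qquad|v_j-\psi_j|\le Ca\,e^{-as^2}.
\label{eq:vb}
\end{equation}
Hence $\|v\|^2\le C/a\le C\|W^\dagger v\|^2$. After normalization, Eq.~\eqref{eq:pulse} gives $\xi^2\le C/\tau$, as stated in the main text.

To bound $J\psi$, we need the dispersion $\Delta_\qb=\sum_{l\ne0}J_{0l}e^{\ii\qb\cdot\rb_l}$ of the infinite lattice. Ewald summation~\cite{Linton} splits off from $e^{\ii r}/4\pi r$ the term $\int_0^1(4\pi t)^{-3/2}e^{t-r^2/4t}dt$, whose lattice sum is entire in $\qb$. The remainder has in-plane Fourier transform ${\rm erfc}(\chi)/2\chi$, with $\chi=\sqrt{\Qb\cdot\Qb-1}$. Up to an entire function, therefore,
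\begin{equation}
\Delta_\qb=-\frac{3\pi\Gamma_0}{2d^2}\,{\rm Re}\sum_{\Qb=\qb+\Gb}(1-\Qb\cdot P\Qb)\frac{{\rm erfc}\,\chi}{\chi}.
\end{equation}
In particular, $\Delta_\qb$ is locally integrable. For $q<1$, the real part of the $\Gb=0$ term contains $-{\rm erf}(\chi)/\chi$, which is entire. The other terms are real, and they continue analytically to $|{\rm Re}\,\qb|,|{\rm Im}\,\qb|\le s$, where ${\rm Re}\,\Qb\cdot\Qb\ge(2-s)^2-s^2>1$. It follows that $\Delta_\qb/\mu$ is analytic and bounded in that region.

By Eqs.~\eqref{eq:tail}--\eqref{eq:out},
\begin{equation}
(J\psi)_j=\frac{d^2}{4\pi^2}\int_{q<s}\frac{\Delta_\qb}{\mu}e^{-aq^2+\ii\qb\cdot\rb_j}d^2q+O(e^{-as^2}).
\end{equation}
We shift the component of $\qb$ along $\rb_j$ by $\ii r_j/2a$, noting that $r_j/2a<s$. The shifted disk contributes at most $Cg_j$. On the connecting segments, at imaginary part $0\le y\le r_j/2a$, the exponential has modulus $e^{-as^2+ay^2-yr_j}\le e^{-as^2}$. Thus $|(J\psi)_j|\le Cg_j(1+\theta_j)$.

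The $1/r$ decay in Eq.~\eqref{eq:J} gives $\sum_l(|J_{jl}|+|\Gamma_{jl}|)\le Ca$ on the array. Applying this to $J(v-\psi)$ and using Eq.~\eqref{eq:vb}, we find
\begin{equation}
|D_j|\le C(1+\theta_j)(1+a^2\theta_j)\le Ca^4.
\label{eq:Db}
\end{equation}
For $r_j\le2as-(6/s)\ln a$, we have $\theta_j\le a^{-2}$ and hence $|D_j|\le C$.

\subsection{Gate error with a van der Waals tail}\label{app:vdw}
A finite potential changes only the scattering of the signal when a gate photon is stored. If the excitation is on atom $i$, the scattering matrix for long pulses is
\begin{equation}
S_i=1-W^\dagger\left[\ii(J+D+V_i)+\Gamma/2\right]^{-1}W,
\end{equation}
with site $i$ removed and $V_i={\rm diag}\,V(|\rb_j-\rb_i|)$. The entries of $V_i$ have a common sign, and magnitude at least $V_{\min}=|V(2R_a)|$.

By Eq.~\eqref{eq:Db}, $\|J+D\|\le V_{\min}/2$ once $V_{\min}\ge Ca^4$. Then $|\ip c{(J+D+V_i)c}|\ge V_{\min}\|c\|^2/2$ for every $c$, so the inverse above has norm at most $2/V_{\min}$. This gives
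\begin{equation}
\|S_i-1\|\le2\|\Gamma\|/V_{\min}\le Ca/V_{\min}.
\end{equation}
Different $i$ label orthogonal atomic states, so the same bound holds for the change of the joint state of spin wave and signal. Adding it to the state error $4\zeta$ yields
\begin{equation}
\epsilon\le C\left(a\,e^{-2as^2}+a^2/V_{\min}^2\right).
\end{equation}
Equation~\eqref{eq:V} and the definition of $R_b$ imply $1/V_{\min}\le1/|V_0|+(2R_a/R_b)^6/\Gamma_{\qb=0}$. Choosing $a=6s^{-2}\ln R_b$ proves Eq.~\eqref{eq:vdw}.

\section{Lower bounds}
\subsection{Radiation outside the aperture}\label{app:aperture}
We adapt the Chebyshev argument that Dolph used for the side lobes of antenna arrays~\cite{Dolph}. Let $c\ne0$ be any complex pattern on an array of diameter at most $R_b$, and let $\tilde c(\qb)=\sum_jc_je^{-\ii\qb\cdot\rb_j}$. The function
\begin{equation}
p=\int_{-s}^s\left(|\tilde c(q_x,q_y)|^2+|\tilde c(-q_x,q_y)|^2\right)dq_y
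\end{equation}
is a polynomial in $x=\cos q_xd$, of degree at most $M=\lfloor R_b/d\rfloor$. Let $p_*$ be its maximum on $\mathcal I=[\cos\beta d,\cos sd]$, where $\beta=\sqrt{1-s^2}>s$.

The rectangles $s<|q_x|<\beta$, $|q_y|<s$ are radiative and lie outside the aperture, and $\mu\ge s^2$ on them. Markov's inequality~\cite{BE} states that $|p'|\le2M^2p_*/|\mathcal I|$ on $\mathcal I$, which implies $\int_{\mathcal I}p\,dx\ge|\mathcal I|p_*/4M^2$. Since $|dx|\le d\,|dq_x|$, the flux outside the aperture is at least $p_*/CM^2$.

Outside $\mathcal I$, the ratio $|p|/p_*$ is bounded by the Chebyshev polynomial of degree $M$ rescaled to $\mathcal I$~\cite{BE}. For $\cos sd\le x\le1$, this gives
\begin{equation}
\frac{p(x)}{p_*}\le\left[\frac{\sin(\beta d/2)+\sin(sd/2)}{\sin(\beta d/2)-\sin(sd/2)}\right]^M\le e^{\kappa R_b}.
\end{equation}
The flux inside the aperture is thus at most $Cp_*e^{\kappa R_b}$. Every beam $W^\dagger c$ therefore has a fraction of at least $\epsilon_*=e^{-\kappa R_b}/CR_b^2$ of its flux outside the aperture.

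A retrieved photon has the field $-W^\dagger c(t)$ at each instant, whatever the controls are. It is collected with probability at most $1-\epsilon_*$, which proves Eq.~\eqref{eq:lower}. Likewise, $(S-1)f$ has the form $W^\dagger c$, with norm at most $2$ for a normalized $f$. Hence $R\le1-\epsilon_*$.

\subsection{Uniformly driven arrays}\label{app:uniform}
With uniform driving, each $\qb$ evolves independently. Let $\sigma_\qb=(c_\qb,b_\qb)$ be the solution that starts from $(0,1)$, and let $h_\qb=\sqrt{\Gamma_\qb}\,c_\qb$ be its emitted pulse. Equation~\eqref{eq:dyn} gives $d\ip{\sigma_\qb}{\sigma_{\qb'}}/dt=-z\,c_\qb^*c_{\qb'}$, where
\begin{equation}
z=(\Gamma_\qb+\Gamma_{\qb'})/2+\ii(\Delta_{\qb'}-\Delta_\qb)
\end{equation}
does not depend on the controls. Integrating up to the end of the retrieval,
\begin{equation}
\ip{h_\qb}{h_{\qb'}}=\mathcal K\left(1-\ip{\sigma_\qb}{\sigma_{\qb'}}\right),\quad\mathcal K=\frac{\sqrt{\Gamma_\qb\Gamma_{\qb'}}}{z}.
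\end{equation}
Here $\mathcal K$ is itself the overlap of the normalized functions $\nu_\qb=\sqrt{\Gamma_\qb}\,e^{-(\ii\Delta_\qb+\Gamma_\qb/2)t}$ on $t>0$. The vectors $h_\qb\oplus(\nu_\qb\otimes\sigma_\qb)$ therefore have unit norm and overlaps $\mathcal K$. For any normalized pulse $h$, it follows that
\begin{equation}
|\ip h{h_\qb}|^2+|\ip h{h_{\qb'}}|^2\le1+|\mathcal K|.
\label{eq:two}
\end{equation}

Call $\qb$ good if $q<s$ and $|\ip h{h_\qb}|^2>1-\delta$. For two good wavevectors, Eq.~\eqref{eq:two} gives
\begin{equation}
\left(\frac{\Gamma_\qb-\Gamma_{\qb'}}{\Gamma_\qb+\Gamma_{\qb'}}\right)^2\le1-|\mathcal K|^2<4\delta.
\end{equation}
Thus $\mu$ varies by at most $C\sqrt\delta$ on the good set. For dipoles along $x$ and $q<s$,
\begin{equation}
\frac{\partial\mu}{\partial(q_x^2)}=-\frac{1-q_x^2-2q_y^2}{2(1-q^2)^{3/2}}\le-\frac{1-2s^2}2<0.
\end{equation}
On each line of fixed $q_y$, the good set therefore has length at most $C\delta^{1/4}$.

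Let $\hat b$ be the Fourier transform of the initial spin wave, normalized on the Brillouin zone. The part of the spin wave within the radius $R_b$ occupies at most $CR_b$ columns. By the Cauchy-Schwarz inequality, its spectral density on each line is at most $CR_b$ times its weight on that line. Its weight on the good set is then at most $CR_b\delta^{1/4}$. The rest of the spin wave has norm at most $2^{-1/2}$. For $\delta=1/CR_b^4$ with $C$ large enough, $|\hat b|^2$ thus has weight at most $3/4$ on the good set. A second use of the Cauchy-Schwarz inequality gives
\begin{equation}
\eta\le\int_{q<s}|\hat b|^2\,|\ip h{h_\qb}|^2d^2q\le1-\delta/4,
\end{equation}
which is Eq.~\eqref{eq:uniform}.

\end{document}
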